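\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}

\newcommand{\entry}[5]{\par\medskip\noindent\textbf{#1}\par\nopagebreak
\noindent\textit{Hard input:} #2\par
\noindent\textit{Easy class:} #3\par
\noindent\textit{Invariance:} #4\par
\noindent\textit{Separating module:} #5\qed\par}

\newcommand{\relation}[5]{\par\medskip\noindent\textbf{#1}\par\nopagebreak
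\noindent\textit{Given:} #2\par
\noindent\textit{Obtained:} #3\par
\noindent\textit{Invariance:} #4\par
\noindent\textit{Proof:} #5\qed\par}

\begin{document}

\title{Separating Modules for Known Lower Bounds via Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grochow showed that ten well-known lower bounds, and five implications between lower bounds, can be expressed through the separating modules of geometric complexity theory. We give a simpler proof. Each module is spanned by the translates of one test polynomial, which in eight of the ten cases is a product of minors. Elementary linear algebra replaces the Chow variety and Hilbert scheme, Hardt's triviality theorem, Betti numbers, the divisibility equations of Landsberg--Manivel--Ressayre, and the highest weight vectors of B\"urgisser--Ikenmeyer. For algebraic decision trees the earlier proof needed polynomial inequalities. By taking arrays of affine forms as inputs, we obtain modules that separate by vanishing alone.
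\end{abstract}

\maketitle

\section{Introduction}

Geometric complexity theory seeks lower bounds in the form of group-invariant spaces of polynomials that vanish on all easy functions and not on a hard one. Grochow \cite{Gro} named such spaces \emph{separating modules} and showed that most arithmetic lower bounds known in 2013 have one. His main result is a catalogue \cite[\S\S5--6]{Gro} rather than a numbered theorem. We collect it as follows; the exact classes, bounds and groups appear in Sections~\ref{sec:bounds} and~\ref{sec:relations}.

\begin{thm}[Grochow]\label{thm:main}
There are separating modules for the lower bounds on:
\begin{itemize}
\item homogeneous depth 3 circuits \cite{NW};
\item depth 4 circuits of bottom fan-in $O(\sqrt n)$ \cite{GKKS4};
\item multilinear formulas \cite{RazML};
\item circuits for the elementary symmetric functions \cite{Str73};
\item algebraic trees for element distinctness \cite{BO} and for $k$-equals \cite{Yao};
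\item $\mathsf{AC}^0[2]$ circuits \cite{Razb,Smo};
\item depth 3 circuits over finite fields \cite{GK};
\item the determinantal complexity of the permanent \cite{MR,LMR};
\item the border rank of matrix multiplication \cite{BI}.
\end{itemize}
Moreover, separating modules transfer along the Baur--Strassen theorem \cite{BS}, the passage from tensor rank to formula size \cite{RazT}, the chasms at depths 4 and 3 \cite{AV,Koi,GKKS3}, and the passage from rigidity to linear circuits \cite{Val}.
\end{thm}

The proof in \cite{Gro} isolates the property behind each lower bound, and then shows that this property is invariant and is defined by polynomials. We take invariance from the easy class, where it is evident. What remains is to find one polynomial that vanishes on the class and not at the hard input. Usually it is enough to write down a list of vectors whose span is smaller for easy inputs than for the hard one.

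Section~\ref{sec:defs} proves the lemma that makes this precise. Section~\ref{sec:discussion} discusses scope and earlier work. Sections~\ref{sec:bounds} and~\ref{sec:relations} prove Theorem~\ref{thm:main}.

\subsection{What becomes simpler}
Besides the separate invariance arguments, the following tools are removed.

\begin{center}\small
\begin{tabular}{lll}
\hline
Lower bound & Tool in \cite{Gro} & Replacement\\
\hline
Degree bound & Chow variety or Hilbert scheme & span of the $x^\alpha f^\beta$\\
Element distinctness & Hardt triviality & Cramer's rule\\
$k$-equals & Hardt triviality, Betti numbers & the same argument\\
Permanent vs.\ determinant & equations of \cite{LMR} & one linear dependence\\
Matrix multiplication & obstructions of \cite{BI} & a $3\times3$ block matrix\\
\hline
\end{tabular}
\end{center}

Theorem~\ref{thm:main} is a statement about known lower bounds, and like \cite{Gro} we quote estimates from their original proofs. We use the estimates of \cite{NW,GKKS4,RazML,Razb,Smo,MR}, Ben-Or's bound on connected components, and the five simulation theorems. Each is stated where it is needed. The proof uses no result of \cite{Gro,LMR,BI,Yao}.

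\section{Definitions and a first example}\label{sec:defs}

An \emph{input space} is a finite-dimensional vector space $V$ over a field $\F$, on which a group $G$ acts linearly. Typically $V$ is a space of polynomials of bounded degree, and $G$ acts by permutations, linear changes, or affine changes of the variables. A \emph{test polynomial} is a polynomial in the coordinates of $V$, and a \emph{test matrix} is a matrix of test polynomials.

\begin{defn}[\cite{Gro}]
A \emph{test module} is a finite-dimensional space $T$ of test polynomials that is closed under $t\mapsto t\circ g$ for all $g\in G$. It is a \emph{separating module} for a hard input $h\in V$ and an easy class $\cC\subseteq V$ if all its members vanish on $\cC$ and some member is nonzero at $h$.
\end{defn}

\begin{lem}\label{lem:main}
Let $\cC$ be stable under $G$. Each of the following implies that $h$ and $\cC$ have a separating module.
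\begin{enumerate}
\item[(a)] Some test polynomial $t$ vanishes on $\cC$ and not at $h$.
\item[(b)] There are test matrices $M_1,\dots,M_p$ such that every $f\in\cC$ satisfies $\rk M_i(f)<\rk M_i(h)$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $T$ be the span of the translates $t\circ g$. They have degree at most $\deg t$, so $T$ is a test module. They vanish on $\cC$ because $\cC$ is stable, and $t\in T$.

(b) In each $M_i$ choose a minor of order $\rk M_i(h)$ that is nonzero at $h$; a minor of order zero is $1$. Apply (a) to the product of these minors.
\end{proof}

The matrices need not be compatible with the group. We usually describe a test matrix by listing its rows, so that its rank is the dimension of the span of the list.

\begin{example}\label{ex:NW}
Let $\F$ have characteristic zero, let $2d\le n$, and let $h=e_{2d,n}$ be the elementary symmetric polynomial of degree $2d$. Let $\cC$ consist of the sums of fewer than $4^{-d}\binom nd$ products of $2d$ linear forms. This class is stable under $\GL_n(\F)$. List all partial derivatives of $f$. The derivatives of one product lie in the span of its $4^d$ subproducts, so on $\cC$ the rank is less than $\binom nd$. Nisan and Wigderson \cite{NW} show that at $h$ it is at least $\binom nd$. Lemma~\ref{lem:main}(b) gives a separating module.
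\end{example}

\begin{rmk}\label{rmk:exact}
In (b) one may use all choices of minors of the stated orders. The module then vanishes exactly on the largest $G$-stable subset of $\{f:\rk M_i(f)<\rk M_i(h)\text{ for some }i\}$. Thus, when the rank condition is itself invariant, the module defines precisely that condition.
\end{rmk}

\section{Discussion and relation to earlier work}\label{sec:discussion}

\subsection{Input spaces and inequalities}
For each entry of the catalogue we construct a module for the same hard function, model and bound, and for the same group or a larger one. In three entries we use a different input space. For the degree bound we use the coefficients of the polynomials being computed, instead of a parameter space of varieties. For the two tree bounds we use arrays of affine forms, instead of arbitrary systems of polynomial equations and inequalities.

On the space of arbitrary systems, \cite[\S5.2]{Gro} obtains a weaker kind of separation, by an invariant family of equations \emph{and inequalities}. That form also follows from our proof. Section~\ref{sec:varieties} shows that the hard problem has no shallow tree, so a system $h$ describing it lies outside the stable class $\cC$ of easy systems. The quadratic inequalities $\|gf-h\|^2>0$, for $g\in G$, then form an invariant family that holds on $\cC$ and fails at $h$. They define the complement of the orbit of $h$, which is semi-algebraic by the Tarski--Seidenberg theorem. We neither need nor reprove the intermediate fact from \cite{Gro} that the Betti numbers of a system are semi-algebraic functions of its coefficients.

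\subsection{Sources of the ideas}
The use of minors, of products of test polynomials, and of spans of translates all appears in \cite{Gro}. It is developed further in \cite{GKSS,FSV,BDGIL}, and Lemma~\ref{lem:main} only packages it. For the partial derivative bounds and for $\mathsf{AC}^0[2]$, our tests are essentially Grochow's. Our contribution is to bring the remaining entries under the same lemma by elementary arguments.

The dimension count for the degree bound goes back to Sch\"onhage \cite{Sch}; we read it as the rank of a test matrix. Approximative versions of nonscalar lower bounds were studied by Griesser \cite{Gri}. Counting regions by their lowest vertices is standard. The restriction we use for $k$-equals is elementary and may be folklore. The depth 3 argument over finite fields follows \cite{GK,GR} and the exposition in \cite{KS}. The matrix for matrix multiplication is Ottaviani's form \cite{Ott} of Strassen's commutator equations \cite{Str83}.

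The condition that a polynomial divides the minors of its Hessian is from \cite{LMR}; we only change how divisibility is tested. Ju \cite{Ju} recently rederived the resulting border bound by a limiting argument and improved its constant, and a cubic bound has been announced \cite{OAI}. We treat only the bound that appears in \cite{Gro}.

\section{The lower bounds yield separating modules}\label{sec:bounds}

In each entry, $\eps>0$ is a sufficiently small constant, depending only on the constants fixed in that entry, and $n$ is sufficiently large. Unless we say otherwise, the easy class is stable under the stated group directly from its definition.

\subsection{Partial derivatives}\leavevmode

\entry{Homogeneous depth 3 circuits}
{$e_{n/4,n}$, with $8\mid n$, in characteristic zero.}
{Sums of fewer than $2^{n/8}$ products of $n/4$ linear forms.}
{$\GL_n(\F)$.}
{Take $d=n/8$ in Example~\ref{ex:NW}, and use $\binom nd\ge 8^d$.}

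\entry{Depth 4 circuits}
{$\perm_n$, among forms of degree $n$ over $\C$.}
{Sums of at most $2^{\eps\sqrt n}$ products, each of at most $c\sqrt n$ polynomials of degree at most $c\sqrt n$, for a constant $c$. This is the model of \cite{GKKS4}. It includes homogeneous depth 4 circuits of bottom fan-in $O(\sqrt n)$, after small factors are multiplied together.}
{$\GL_{n^2}(\C)$.}
{List the products of a monomial of degree at most $\ell$ with an order $k$ derivative of $f$. The estimate of \cite{GKKS4} is that, for suitable $k$ and $\ell$, this list has smaller rank for every easy $f$ than for $\perm_n$. Apply Lemma~\ref{lem:main}(b).}

\entry{Multilinear formulas}
{$\det_n$ or $\perm_n$, among multilinear polynomials.}
{Polynomials with multilinear formulas of size at most $n^{\eps\log n}$.}
{All permutations of the $n^2$ variables.}
{Raz \cite{RazML} gives a finite set of substitutions $\rho$, each of which renames $2m$ variables as $y_1,\dots,y_m,z_1,\dots,z_m$ and sets the others to $0$ or $1$. Let $M_\rho(f)$ be the coefficient matrix of $f\circ\rho$, with rows indexed by multilinear monomials in $y$ and columns by those in $z$. Its entries are linear in $f$. Raz proves that $\rk M_\rho(h)=2^m$ for every $\rho$, and that each easy $f$ has $\rk M_\rho(f)<2^m$ for some $\rho$. Apply Lemma~\ref{lem:main}(b).}

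\subsection{Degree and connected components}\label{sec:varieties}

Let $L\subseteq\F(x_1,\dots,x_n)$ be a finite-dimensional subspace containing $1$. Write $L^D$ for the span of the products of $D$ elements of $L$, with $L^0=\F$.

\begin{lem}\label{lem:gate}
If $y=uv$ or $y=u/v$ with $u,v\in L$, then $\dim(L+\F y)^D\le2\dim L^D$ for all $D\ge2$.
\end{lem}

\begin{proof}
Let $Y$ be a new variable and put $E_D=\bigoplus_{j=0}^D L^{D-j}Y^j$. Setting $Y=y$ maps $E_D$ onto $(L+\F y)^D$. The kernel contains $qE_{D-2}$, where $q$ is the nonzero element $Y-uv$ or $vY-u$ of $E_2$. Multiplication by $q$ is injective, so
\[
\dim(L+\F y)^D\le\dim E_D-\dim E_{D-2}=\dim L^D+\dim L^{D-1}\le 2\dim L^D.\qedhere
\]
\end{proof}

The \emph{nonscalar size} of a circuit is its number of multiplications and divisions, with affine operations free.

\entry{The degree bound}
{$h=(e_{1,n},\dots,e_{n,n})$, among $n$-tuples of polynomials of degree at most $n$ over an infinite field.}
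{Tuples of nonscalar size at most $s$, where $s<\log_2 n!$.}
{$\AGL_n(\F)$.}
{List the products $x^\alpha f^\beta$ with $|\alpha|+|\beta|\le D$, and let $H_f(D)$ be the rank of this list. Start from $L=\langle1,x_1,\dots,x_n\rangle$ and apply Lemma~\ref{lem:gate} at each nonscalar gate. The final space contains every $f_i$, so for easy $f$,
\begin{equation}\label{eq:easy}
H_f(D)\le2^s\binom{D+n}{n}.
\end{equation}

Now consider the points $h(a)$, where $a\in\F^n$ has distinct coordinates. Each has $n!$ preimages under $h$. No nonzero polynomial vanishes at all these points, since $\F$ is infinite and the $e_{i,n}$ are algebraically independent. We can therefore choose $\binom{D+n}{n}$ of them on which polynomials of degree at most $D$ take arbitrary values. Let $X$ be the set of their preimages.

For $a\in X$, choose $P$ of degree at most $D$ that vanishes at all the chosen points except $h(a)$. Choose also a product $p$ of $n!-1$ affine forms that vanishes at all preimages of $h(a)$ except $a$. Then $p(x)P(h(x))$ is nonzero at $a$ and zero on the rest of $X$. These $|X|$ polynomials are linearly independent, so
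\begin{equation}\label{eq:hard}
H_h(D+n!)\ge n!\binom{D+n}{n}.
\end{equation}
The ratio $\binom{D+n!+n}{n}/\binom{D+n}{n}$ tends to $1$ as $D\to\infty$, and $2^s<n!$. For large $D$, \eqref{eq:easy} and \eqref{eq:hard} give $H_f(D+n!)<H_h(D+n!)$ for every easy $f$. Apply Lemma~\ref{lem:main}(b).}

\medskip
By a \emph{tree} we mean either a real algebraic decision tree of fixed degree, or an algebraic computation tree whose affine operations are not counted in the depth. Both models are closed under affine substitutions. We use Ben-Or's bound \cite{BO} (see also \cite[Ch.~11]{BCS}): for a constant $c>1$ depending only on the model, the set rejected by a tree of depth $\Delta$ on $\R^r$ has at most $c^{\,r+\Delta}$ connected components.

An input is an array $\ell=(\ell_{ij})_{i\ne j}$ of affine forms on $\R^n$, indexed by $i,j\in[n]$. It specifies the set
\[
W_\ell=\{x\in\R^n:\text{some row of $\ell(x)$ has at least $k-1$ zeros}\}.
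\]
For $k=2$ this is an arbitrary union of at most $n(n-1)$ hyperplanes. We assume $2\le k\le\eps n$. The Betti number bound of \cite{Yao} also needs $n/k$ to be large, because of its additive loss of $O(n)$.

\entry{Element distinctness and $k$-equals}
{$h_{ij}=x_i-x_j$. Membership in $W_h$ is the $k$-equals problem; for $k=2$ it is the complement of element distinctness.}
{Arrays $\ell$ such that $W_\ell$ is decided by a tree of depth at most $\eps n\log(n/k)$.}
{$\AGL_n(\R)$.}
{Put $m=\lfloor n/2k\rfloor$. Choose disjoint blocks $B_1,\dots,B_m\subseteq[n]$ of size $k-1$ with $a\in B_a$. Let $R$ be the set of remaining indices, and put $r=|R|\ge n/2$. Let $\Lambda\subseteq\R^n$ be defined by the $n-r$ equations
\[
x_a=a,\qquad \ell_{ab}(x)=0\qquad(a\in[m],\ b\in B_a\setminus\{a\}).
\]
We complete these to a square linear system in several ways. For each $\alpha\colon R\to[m]$, add the equations $\ell_{\alpha(j),j}(x)=0$ for $j\in R$, and call the solution $v_\alpha$. Alternatively, add $x_j=-j$ for $j\in R$, and call the solution $w$.

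When $\ell=h$, the equations of $\Lambda$ set every coordinate in $B_a$ to $a$, and $v_\alpha$ has $j$th coordinate $\alpha(j)$ for $j\in R$. So the following hold at $h$:
\begin{enumerate}
\item[(i)] all these square systems are nonsingular;
\item[(ii)] $\|v_\alpha-v_\beta\|^2\ne0$ whenever $\alpha\ne\beta$;
\item[(iii)] $\ell_{ij}(w)\ne0$ whenever $i$ and $j$ are not in a common block.
\end{enumerate}
By Cramer's rule, the quantities in (ii) and (iii) are test polynomials divided by products of the determinants in (i). Let $t$ be the product of all these numerators and determinants. Then $t(\ell)\ne0$ exactly when (i)--(iii) hold. By Lemma~\ref{lem:main}(a), it suffices to show that such an $\ell$ is not easy.

By (i), $\Lambda$ has dimension $r$, and each $\ell_{aj}$ with $a\in[m]$ and $j\in R$ cuts out a hyperplane in $\Lambda$. These hyperplanes lie in $W_\ell$, because row $a$ already has $k-2$ other zeros on $\Lambda$.

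They divide $\Lambda$ into at least $m^r$ open regions. To see this, fix a generic linear function $\lambda$ on $\Lambda$. The forms $\ell_{\alpha(j),j}$ are coordinates on $\Lambda$ centered at $v_\alpha$, and in these coordinates every coefficient of $\lambda$ is nonzero. So $v_\alpha$ is the unique minimizer of $\lambda$ on one of the closed orthants. That orthant is a union of closures of regions, one of which contains $v_\alpha$. By (ii), different $\alpha$ give different regions.

By (iii), no row has more than $k-2$ zeros at $w$, so $w\in\Lambda\setminus W_\ell$. Since $W_\ell$ is a finite union of affine subspaces, $\Lambda\setminus W_\ell$ is dense in $\Lambda$. It meets every region and avoids the hyperplanes, so it has at least $m^r$ components. Restricting a tree of depth $\Delta$ for $W_\ell$ to $\Lambda$ now gives $m^r\le c^{\,r+\Delta}$. Hence
\[
\Delta\ge\frac n2\Bigl(\log_c\frac{n}{4k}-1\Bigr)>\eps n\log\frac nk,
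\]
as required.}

\subsection{Approximation over finite fields}

Over a finite field every set of inputs is the zero set of a test polynomial, as \cite[\S4.4]{Gro} notes in the Boolean case. So the next two modules exist for formal reasons, once the lower bounds are known. We give rank tests in order to obtain modules that reflect the approximation method.

\entry{Razborov--Smolensky}
{$\mathrm{MOD}_3$, among functions $\F_2^n\to\F_2$.}
{Functions with $\mathsf{AC}^0[2]$ circuits of constant depth $k$ and size at most $2^{\eps n^{1/(2k)}}$.}
{$\AGL_n(\F_2)$.}
{For a constant $\delta>0$, let $\cC$ be the set of functions that agree with a polynomial of degree at most $\delta\sqrt n$ on a set of density at least $1-\delta$. This set is stable under $\AGL_n(\F_2)$. For small enough $\delta$, it contains the easy class and not $\mathrm{MOD}_3$ \cite{Razb,Smo}. For each $\Gamma\subseteq\F_2^n$ of density at least $1-\delta$, list the restrictions to $\Gamma$ of $f$ and of all monomials of degree at most $\delta\sqrt n$. The row of $\mathrm{MOD}_3$ raises the rank for every $\Gamma$, whereas the row of any $f\in\cC$ fails to do so for some $\Gamma$. Apply Lemma~\ref{lem:main}(b).}

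\entry{Depth 3 circuits over a finite field}
{$\det_n$ or $\perm_n$, among forms of degree $n$ over a fixed field $\F_q$.}
{Sums of at most $2^k$ products of affine forms, where $k=\lfloor n/(2q^{3q})\rfloor\ge2$.}
{$\GL_{n^2}(\F_q)$, which contains the group $\GL_n(\F_q)$ used in \cite{Gro}.}
{For each $\Gamma\subseteq\F_q^{n\times n}$ of density at least $3/4$, list the restrictions to $\Gamma$ of the order $k$ derivatives of $f$. We prove the two estimates needed for Lemma~\ref{lem:main}(b), since \cite{GK} treats only the determinant.

Let $f$ be easy, and put $\tau=6qk$. Suppose one of its products has $\tau$ factors with independent linear parts, and let $Z$ count how many of these vanish at a random point. If $Z>k$, then all order $k$ derivatives of that product vanish at the point. Moreover,
\[
\Pr[Z\le k]\le2^k\,\mathbb{E}\bigl[2^{-Z}\bigr]=2^k\Bigl(1-\frac1{2q}\Bigr)^{\tau}\le4^{-k}.
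\]
So on some $\Gamma$ of density at least $1-2^{-k}$, such products contribute nothing. Each remaining product is a polynomial in fewer than $\tau$ linear forms, and its derivatives span at most $q^\tau$ dimensions as functions. On this $\Gamma$ the rank is at most $2^kq^\tau<(n/k)^{2k}\le\binom nk^2$.

The order $k$ derivatives of $h$ span the $\binom nk^2$ linearly independent minors of order $d=n-k$. (For the permanent, read ``subpermanents'' throughout.) To show that the rank is $\binom nk^2$ on every $\Gamma$, it suffices to show that a nonzero combination of them is nonzero with probability greater than $1/4$.

Say the minor on rows and columns $[d]$ occurs in the combination, and fix all other entries arbitrarily. What remains is a combination $p$ of minors of all orders of a $d\times d$ matrix, in which the full minor occurs. For $S\subseteq[d]$, obtain $p_S$ by differentiating $p$ along a matching from the last $d-|S|$ rows to the columns outside $S$. Up to sign, $p_S$ does not depend on the matching. It involves only the first $|S|$ rows and the columns in $S$. Also, $p_\emptyset$ is a nonzero constant and $p_{[d]}=p$.

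Sample the rows in order, and suppose that after $i-1$ rows we have $p_S\ne0$ for some $S$ of size $i-1$. For $j\notin S$, the coefficient of $x_{ij}$ in $p_{S\cup\{j\}}$ is $\pm p_S$. So, given the entries of row $i$ in the columns $S$, these $d-i+1$ values are independent and uniform. They all vanish with probability $q^{-(d-i+1)}$. Therefore
\[
\Pr[p\ne0]\ge\prod_{j=1}^d(1-2^{-j})\ge\frac12\Bigl(1-\sum_{j=2}^d2^{-j}\Bigr)>\frac14,
\]
as required.}

\subsection{The determinant and matrix multiplication}

For these two entries, \cite{Gro} appeals to the modules of \cite{LMR} and \cite{BI}. We construct modules directly. Since a test polynomial that vanishes on a class also vanishes on its closure, both entries include the border bound.

\entry{Permanent versus determinant}
{$h=z^{m-n}\perm_n$, among forms of degree $m$ in $m^2$ variables over $\C$, where $n\le m<n^2/2$. (For $m<n$ the degree alone separates.)}
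{The forms $\det_m\circ A$, for linear maps $A$.}
{$\GL_{m^2}(\C)$.}
{Let $Q(f)$ be the determinant of the $n^2\times n^2$ block of the Hessian of $f$ indexed by the variables of the permanent. It is a form of degree $e=n^2(m-2)$ whose coefficients are test polynomials. List $Q(f)$ together with the products $\mu f$, for all monomials $\mu$ of degree $e-m$. This list is linearly independent exactly when $f\ne0$ and $f$ does not divide $Q(f)$.

Mignon and Ressayre \cite{MR} show that the Hessian of $\perm_n$ is invertible at some zero of $\perm_n$, and that the Hessian of $\det_m$ has rank at most $2m$ at every zero of $\det_m$. The first fact, with $z=1$, gives a point where $h$ vanishes and $Q(h)$ does not. So the list is independent at $h$. By the second fact, the irreducible polynomial $\det_m$ divides every minor of order $n^2>2m$ of its Hessian. For $f=\det_m\circ A$, the chain rule and the Cauchy--Binet formula express $Q(f)$ as a linear combination of these minors composed with $A$. So $f$ divides $Q(f)$, and the list is dependent. Apply Lemma~\ref{lem:main}(b).}

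\entry{Matrix multiplication}
{The $n\times n$ matrix multiplication tensor, in characteristic zero.}
{Tensors of rank less than $\frac32n^2$.}
{$\GL_{n^2}(\F)\times\GL_{n^2}(\F)\times\GL_{n^2}(\F)$.}
{View a tensor $f$ as a linear map from $n\times n$ matrices to $n^2\times n^2$ matrices, so that $h(a)$ is left multiplication by $a$. Let $b=\operatorname{diag}(1,\dots,n)$ and let $c$ be the cyclic shift. Then $bc-cb$ has one nonzero entry in each row and column, so it is invertible. Put
\[
M(f)=\begin{pmatrix}0&f(I)&-f(b)\\-f(I)&0&f(c)\\f(b)&-f(c)&0\end{pmatrix}.
\]
If $f$ has rank one, then $M(f)$ is the Kronecker product of a skew-symmetric $3\times3$ matrix and a matrix of rank one, so $\rk M(f)\le2$. By linearity, $\rk M(f)<3n^2$ for every easy $f$. A vector $(u,v,w)$ in the kernel of $M(h)$ satisfies $v=bw$, $u=cw$ and $bu=cv$. Thus $(bc-cb)w=0$, and the vector is zero. So $\rk M(h)=3n^2$, and Lemma~\ref{lem:main}(b) applies.}

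\section{Separating modules transfer between lower bounds}\label{sec:relations}

Let $\varphi\colon V\to V'$ be a linear map with $\varphi(\cC)\subseteq\cC'$, and let $T'$ be a separating module for $\varphi(h)$ and $\cC'$. Then $T'\circ\varphi$ vanishes on $\cC$ and not at $h$. If $\varphi$ commutes with the group, this space is already a test module. Otherwise, provided $\cC$ is stable, Lemma~\ref{lem:main}(a) produces one. It remains to name $\varphi$ in each case.

\relation{Baur--Strassen}
{A module separating $\nabla h$ from the tuples of nonscalar size at most $s$.}
{A module separating $h$ from the polynomials of nonscalar size at most $s/3$.}
{$\GL_n(\F)$, or even $\AGL_n(\F)$, for $\F$ infinite.}
{Take $\varphi=\nabla$. By \cite{BS}, the nonscalar size of $\nabla f$ is at most three times that of $f$, and the easy class is stable.}

\begin{example}
Let $h=\sum_i x_i^{d+1}$, with $d+1\ne0$ in $\F$. For the tuple $f=\nabla h$, the products $x^\alpha f^\beta$ with all $\alpha_i<d$ are nonzero multiples of distinct monomials. Hence $H_{\nabla h}(D+nd)\ge d^n\binom{D+n}{n}$. Comparing with \eqref{eq:easy} as before gives a module separating $h$ from nonscalar size less than $\frac n3\log_2d$.
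\end{example}

For a form $f$ of degree $r$ in $n$ variables, take $r$ vectors of variables $x^{(1)},\dots,x^{(r)}$ and define
\[
\varphi(f)=\sum_{S\subseteq[r]}(-1)^{r-|S|}f\Bigl(\sum_{i\in S}x^{(i)}\Bigr).
\]
This is the part of $f(x^{(1)}+\dots+x^{(r)})$ that is linear in each $x^{(i)}$, so it is a tensor of order $r$. When $r!\ne0$ in $\F$, it is $r!$ times the symmetric tensor of $f$ used in \cite{Gro}.

\relation{Tensor rank to formula size}
{Modules separating $\varphi(h)$ from the tensors of rank at most $n^{r(1-o(1))}$, where $\omega(1)\le r\le O(\log n/\log\log n)$.}
{For every constant $c$ and large $n$, a module separating $h$ from the forms with formulas of size at most $n^c$.}
{$\GL_n(\F)$, for any field $\F$.}
{The map $\varphi$ commutes with $\GL_n(\F)$. A formula of size $n^c$ for $f$ gives one of size $O(2^rrn^c)\le n^{c+1}$ for $\varphi(f)$. Raz \cite{RazT} shows that, in this range of $r$, such a tensor has rank at most $n^{r(1-\delta)}$ for some constant $\delta=\delta(c)>0$.}

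\relation{The chasms at depths 4 and 3}
{A module separating $h$, of degree $O(n)$ in $n$ variables, from depth 4 circuits of size $2^{\omega(\sqrt n\log^2n)}$, or from depth 3 circuits of size $2^{\omega(\sqrt n\log^{3/2}n)}$.}
{A module separating $h$ from circuits of any fixed polynomial size.}
{$\AGL_n(\F)$.}
{Take $\varphi$ to be the identity. A polynomial of this degree with a polynomial-size circuit has a depth 4 circuit of size $2^{O(\sqrt n\log^2n)}$ over any field \cite{AV,Koi}. It also has a depth 3 circuit of size $2^{O(\sqrt n\log^{3/2}n)}$ in characteristic zero \cite{GKKS3}. The same module serves over every other field for which the depth 3 reduction holds.}

\relation{Rigidity to linear circuits}
{For a constant $\delta>0$, a module separating an $n\times n$ matrix $h$ from the matrices that can be brought to rank at most $n/2$ by changing $O(n^{1+\delta})$ entries.}
{A module separating $h$ from the matrices with linear circuits of size $O(n)$ and depth $O(\log n)$.}
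{$S_n\times S_n$.}
{Take $\varphi$ to be the identity. Valiant \cite{Val} shows that, for large $n$, the second class is contained in the first.}

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
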